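\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Weyl}{\mathsf{W}}
\newcommand{\Bach}{\mathsf{B}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\WbA}{\mathsf{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Perturbed Fefferman spaces and the Weyl action]{Perturbed Fefferman spaces over CR three-manifolds\\ and the Weyl action}
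\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Taghavi-Chabert. It concerns a Lorentzian conformal four-manifold with a twisting non-shearing congruence of null geodesics, generated by a vector field $k$. If $k$ is a repeated principal null direction of the Weyl tensor and the Bach tensor satisfies $\Bach(k,k)=0$, then the manifold is locally a perturbed Fefferman space with explicit CR data.

The two relevant components of the Weyl tensor are read off from the exterior derivatives of two one-forms. The Bach tensor is never expanded: its component $\Bach(k,k)$ comes from varying a single coefficient of the metric in the Weyl action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Contact Cauchy--Riemann (CR) three-manifolds enter Lorentzian conformal geometry in two ways. Each of them carries a circle bundle with a canonical conformal structure, discovered by Fefferman \cite{Fefferman,Lee,CapGover}. They also occur as the local leaf spaces of twisting non-shearing congruences of null geodesics \cite{RobinsonTrautman}. Lewandowski and Nurowski \cite{LN} found that, for algebraically special solutions of the Einstein equations, the suitably rescaled metric is a trigonometric polynomial in a parameter along the congruence, so that a circle bundle appears here too; see also \cite{HLN}.

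Taghavi-Chabert \cite{TC} related the two pictures by means of \emph{perturbed Fefferman metrics} $g_\theta+4\theta\odot\xi$. Here $g_\theta$ is the Fefferman metric of a contact form $\theta$, and $\xi$ is a semi-basic one-form, whose Fourier coefficients along the fibres are called its \emph{CR data}. The purpose of this note is to give a simpler proof of his main result, \cite[Theorem~5.6]{TC}. We state it in full as Theorem \ref{thm:main}. In brief, it reads as follows.

\begin{thm*}
Let $k$ generate a twisting non-shearing congruence of null geodesics on an oriented and time-oriented Lorentzian conformal four-manifold whose Weyl and Bach tensors satisfy
\begin{align*}
\Weyl(k,v,k,\cdot)&=0 \quad\text{for all } v\in k^\perp , & \Bach(k,k)&=0 .
\end{align*}
Then the manifold is locally conformally isometric to a perturbed Fefferman space over the leaf space. The $(1,0)$-component of the perturbation has Fourier modes $0$ and $-2$ only. Its transverse component has modes $0$, $\pm2$ and $\pm4$ only, and its mode $0$ is determined by the $(1,0)$-component.
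\end{thm*}

The proof in \cite{TC} takes the Weyl tensor from the full curvature computation of \cite[Appendix~A]{TC22}. It then expresses $\Bach(k,k)$ in terms of the Weyl tensor by a tensor calculation \cite[Appendix~B]{TC}, and combines the two into an ordinary differential equation of order four. The spin-coefficient form of the Bach tensor \cite{Forbes} could be quoted for the middle step, but this only moves the expansion elsewhere. We replace these computations by two observations.
\begin{enumerate}
\item There is a complex Weyl connection whose self-dual part is triangular. For this reason, the Weyl scalars $\Psi_1$ and $\Psi_2$ are, up to constants, single components of two exact two-forms, and no Levi-Civita connection coefficients are needed.
\item When $k$ is a repeated principal null direction, $|\Weyl|^2$ is a constant multiple of $\Re\Psi_2^2$. Adding a multiple of $\theta\odot\theta$ to the metric preserves this situation, and changes $\Psi_2$ through the operator $L=(\partial_\phi-2\i)(\partial_\phi-4\i)$, where $\phi$ is the fibre coordinate. As the Bach tensor is the gradient of $\int|\Weyl|^2$, the fourth-order operator must be $\ol L L=(\partial_\phi^2+4)(\partial_\phi^2+16)$.
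\end{enumerate}
Apart from the standard descriptions of the Webster connection, the Fefferman metric and the self-dual Weyl tensor, the only result we quote is Bach's variational formula \eqref{eq:Bach}.

Both observations have antecedents. The first is a Lorentzian version of the familiar description of the self-dual Weyl tensor of a Hermitian surface by its Lee form and canonical Weyl connection \cite{AG}. The complex Weyl connection has been used in relativity by Araneda \cite{Araneda}, see also \cite{GHN}, and working with self-dual two-forms goes back to Cahen, Debever and Defrise \cite{CDD}. The second is modelled on K\"ahler surfaces, where $|\Weyl^+|^2$ is a multiple of the squared scalar curvature, and Bach-flat metrics are therefore extremal; compare \cite{Derdzinski}. The integration of $\Psi_1=0$ is due to Lewandowski and Nurowski \cite{LN}. What we contribute is the use of these ideas to shorten the proof.

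The note is organised as follows. Section \ref{sec:CR} fixes the CR notation. Section \ref{sec:conf} contains the conformal background and the first observation, Lemma \ref{lem:Weyl}. Section \ref{sec:Feff} recalls perturbed Fefferman spaces and puts the metric in normal form. In Section \ref{sec:algsp} we make the second observation, Proposition \ref{prop:Bach}, and deduce the theorem.

\section{CR geometry}\label{sec:CR}
Everything is smooth and local, and pullbacks are suppressed. For one-forms we write $\zeta\wedge\zeta'=\zeta\otimes\zeta'-\zeta'\otimes\zeta$ and $\zeta\odot\zeta'=\frac12(\zeta\otimes\zeta'+\zeta'\otimes\zeta)$.

Let $(\mc M,H,J)$ be a contact CR three-manifold. Choose a contact form $\theta$ with positive Levi form, and complete it to a unitary adapted coframe $(\theta,\mu,\ol\mu)$; the form $\mu$ is denoted $\theta^1$ in \cite{TC}. The structure equations of the Webster connection $\nabla$ \cite{Webster} are
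\begin{align}\label{eq:Webster}
\d\theta&=\i\,\mu\wedge\ol\mu , &
\d\mu&=\mu\wedge\Gamma+\WbA\,\theta\wedge\ol\mu , &
\d\Gamma&\equiv4\Rho\,\mu\wedge\ol\mu \pmod\theta .
\end{align}
The connection form $\Gamma$ is imaginary, $\WbA$ is the torsion, and the real function $\Rho$ is the Webster--Schouten scalar. If $f\mu$ is a $(1,0)$-form, then $\nabla_{\bar1}f$ is the coefficient of $\ol\mu$ in $\d f-f\Gamma$, and $\nabla_1\ol f$ is its complex conjugate.

\section{Conformal geometry}\label{sec:conf}
Let $(\wt{\mc M},\mathbf c)$ be an oriented and time-oriented Lorentzian conformal four-manifold.

\subsection{Twisting non-shearing congruences of null geodesics}\label{sec:optical}
A nowhere vanishing null vector field $k$ generates a \emph{non-shearing congruence of null geodesics} if its flow preserves $k^\perp$ and the conformal structure of $k^\perp/\langle k\rangle$. Then $k^\perp$ projects to an oriented plane distribution $H$ on the local leaf space $\mc M$, and $H$ inherits a conformal structure, that is, a complex structure $J$. The congruence is \emph{twisting} if $H$ is contact.

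\subsection{Repeated principal null directions}
We call $k$ a \emph{repeated principal null direction} (PND) if
\begin{align}\label{eq:PND}
\Weyl(k,v,k,\cdot)&=0 \qquad\text{for all } v\in k^\perp .
\end{align}
The Weyl tensor is allowed to vanish.

Write a metric in $\mathbf c$ as $g=2\kappa\odot\lambda+2\mu\odot\ol\mu$, with $\kappa=g(k,\cdot)$ and $\lambda$ real, and set
\begin{align*}
Z_0&=\kappa\wedge\mu , & Z_1&=\kappa\wedge\lambda+\mu\wedge\ol\mu , & Z_2&=\lambda\wedge\ol\mu , & \varepsilon&=\kappa\wedge\lambda\wedge\mu\wedge\ol\mu .
\end{align*}
The $Z_j$ span one eigenbundle $\Lambda^+$ of the Hodge operator, which we call self-dual, and their conjugates span the other, $\Lambda^-$. Their only non-zero products are $Z_1\wedge Z_1=2\varepsilon$ and $Z_0\wedge Z_2=-\varepsilon$. Let $\langle\cdot,\cdot\rangle$ denote the complex bilinear full contraction of tensors, and put $|T|^2=\langle T,T\rangle$. The only non-zero pairings are then $\langle Z_1,Z_1\rangle=-4$ and $\langle Z_0,Z_2\rangle=2$. Recall that $\Weyl=\Weyl^++\ol{\Weyl^+}$, where $\Weyl^+$ lies in the trace-free symmetric square $\odot^2_\circ\Lambda^+$, and that the elements of $\odot^2_\circ\Lambda^+$ are totally trace-free tensors.

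\begin{lem}\label{lem:Weyl}
Suppose that $\eta$ and $\omega$ are complex one-forms such that
\begin{align}\label{eq:hyp}
\d Z_0&=\eta\wedge Z_0 , & \d Z_1&=\omega\wedge Z_1 , & \d Z_2&\equiv(2\omega-\eta)\wedge Z_2 \pmod{Z_0} .
\end{align}
Define functions $\psi_1$ and $\psi_2$ by
\begin{align*}
\d\omega\wedge Z_0&=\psi_1\,\varepsilon , & \d\eta\wedge Z_1&=\psi_2\,\varepsilon .
\end{align*}
Then $k$ is a repeated PND if and only if $\psi_1=0$, and in that case $|\Weyl|^2=\frac43\Re\psi_2^2$.
\end{lem}

\begin{proof}
With $\nabla^g$ the Levi-Civita connection, put
\[
D_XY=\nabla^g_XY-\tfrac12\left(\omega(X)Y+\omega(Y)X-g(X,Y)\omega^\sharp\right).
\]
This complex connection is torsion-free, and $Dg=\omega\otimes g$. It therefore acts on the members of the coframe as $\frac12\omega+\mc A$, where $\mc A$ is a one-form with values in the skew endomorphisms. Identify these with two-forms by $(\zeta\wedge\zeta')\chi=g(\zeta',\chi)\zeta-g(\zeta,\chi)\zeta'$. Then $\Lambda^+$ commutes with $\Lambda^-$, and
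\begin{align*}
[Z_1,Z_0]&=2Z_0 , & [Z_1,Z_2]&=-2Z_2 , & [Z_2,Z_0]&=Z_1 .
\end{align*}
Let $\mc A^+=\beta\otimes Z_0+\frac12\nu\otimes Z_1+\gamma\otimes Z_2$ be the $\Lambda^+$-valued part of $\mc A$. Skew-symmetrising $DZ_j=\omega\otimes Z_j+[\mc A^+,Z_j]$ gives
\begin{align*}
\d Z_0&=(\omega+\nu)\wedge Z_0+\gamma\wedge Z_1 ,\\
\d Z_1&=\omega\wedge Z_1-2\beta\wedge Z_0+2\gamma\wedge Z_2 ,\\
\d Z_2&=(\omega-\nu)\wedge Z_2-\beta\wedge Z_1 .
\end{align*}
Let $N$ be the span of $\kappa,\mu$, and $N'$ that of $\lambda,\ol\mu$. These are the kernels of wedging with $Z_0$ and with $Z_2$. The three-forms split as $(N'\wedge Z_0)\oplus(N\wedge Z_2)$, and wedging with $Z_1$ maps $N$ isomorphically onto the first summand and $N'$ onto the second. Now compare with \eqref{eq:hyp}. The equation for $\d Z_1$ gives $\beta\in N$ and $\gamma\in N'$. The one for $\d Z_0$ then gives $\gamma=0$ and $\eta-\omega-\nu\in N$, and the one for $\d Z_2$ gives $\eta-\omega-\nu\in N'$. Hence $\nu=\eta-\omega$, and the $\Lambda^+$-valued part of the curvature of $D$ is
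\[
\Omega=(\d\beta+\nu\wedge\beta)\otimes Z_0+\tfrac12\,\d\nu\otimes Z_1 .
\]

With all indices lowered, the curvature of $D$ differs from $\Weyl$ by terms that contain a factor $g$, and such terms are orthogonal to $\odot^2_\circ\Lambda^+$. So $\Weyl^+$ is, up to a conventional sign, the component of $\Omega$ in $\odot^2_\circ\Lambda^+$. From $\beta\wedge Z_0=0$ and $\d Z_0=\eta\wedge Z_0$ we get $(\d\beta+\nu\wedge\beta)\wedge Z_0=0$, so the self-dual part of $\d\beta+\nu\wedge\beta$ has no $Z_2$-term. Differentiating \eqref{eq:hyp} gives $\d\eta\wedge Z_0=\d\omega\wedge Z_1=0$. Thus $\d\nu\wedge Z_0=-\psi_1\varepsilon$ and $\d\nu\wedge Z_1=\psi_2\varepsilon$, and the self-dual part of $\d\nu$ is $\psi_1Z_2+\frac12\psi_2Z_1$ plus a multiple of $Z_0$. Therefore
\begin{align}\label{eq:W+}
\pm\Weyl^+&\equiv\tfrac12\psi_1\,Z_1\odot Z_2+\tfrac14\psi_2\,(Z_1\odot Z_1)_\circ \pmod{Z_0\odot Z_0,\ Z_0\odot Z_1} .
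\end{align}

As $\Weyl$ is real, it suffices to test \eqref{eq:PND} on $v=\mu^\sharp$. The self-dual parts of the forms $\kappa\wedge\zeta$ are the combinations of $Z_0$ and $Z_1$. So \eqref{eq:PND} says that $\Weyl^+$ is orthogonal to $Z_0\odot Z_0$ and $Z_0\odot Z_1$. These two tensors are null, orthogonal to each other, and orthogonal to $(Z_1\odot Z_1)_\circ$, whereas $\langle Z_0\odot Z_1,Z_1\odot Z_2\rangle\neq0$. By \eqref{eq:W+}, the condition is thus $\psi_1=0$. When it holds, $|(Z_1\odot Z_1)_\circ|^2=\frac23\cdot16$ gives $|\Weyl^+|^2=\frac23\psi_2^2$, and we add the complex conjugate.
\end{proof}

\subsection{The Bach tensor}
The Bach tensor $\Bach_{ab}=\left((\nabla^g)^c(\nabla^g)^d+\frac12\mathsf{Ric}^{cd}\right)\Weyl_{acbd}$ is conformally covariant, and was introduced in \cite{Bach} as the gradient of the Weyl action; see also \cite[Chapter~4, \S H]{Besse}. Precisely, there is a universal real constant $c\neq0$ such that, for every compactly supported symmetric two-tensor $s$,
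\begin{align}\label{eq:Bach}
\frac{\d}{\d t}\bigg|_{t=0}\int|\Weyl_{g+ts}|^2\,\vol_{g+ts}&=c\int\langle\Bach,s\rangle\,\vol_g .
\end{align}
The integrals are taken over any relatively compact neighbourhood of the support of $s$. The formula holds in any signature, and the value of $c$ will not matter.

\section{The Fefferman construction and its perturbations}\label{sec:Feff}
Keep the notation of Section \ref{sec:CR}, and let $\sigma$ be a local density of weight $(1,0)$ with $\sigma^{-3}=\theta\wedge\mu$, so that $\nabla\sigma=\frac13\Gamma\sigma$. It trivialises the Fefferman bundle as $\mc M\times\R/2\pi\Z$, with fibre coordinate $\phi$. The Fefferman metric of $\theta$ is then \cite{Lee,CapGover}
\begin{align*}
g_\theta&=4\theta\odot\lambda_{\mathrm F}+2\mu\odot\ol\mu , & \lambda_{\mathrm F}&=\d\phi+\tfrac{\i}{3}\Gamma-\tfrac13\Rho\,\theta .
\end{align*}
Its perturbation by a real semi-basic one-form $\xi=u\mu+\ol u\,\ol\mu+w\theta$ is, by definition \cite[Section~4]{TC},
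\begin{align}\label{eq:metric}
g&=4\theta\odot\lambda+2\mu\odot\ol\mu , & \lambda&=\lambda_{\mathrm F}+u\mu+\ol u\,\ol\mu+w\theta .
\end{align}
Expand $u=\sum\xi_1^{(j)}\e^{\i j\phi}$ and $w=\sum\xi_0^{(j)}\e^{\i j\phi}$. The \emph{CR data} of $\xi$ are the weighted coefficients
\begin{align}\label{eq:data}
\bm\xi_\alpha^{(j)}&=\xi_\alpha^{(j)}\sigma^{j/2}\,\ol\sigma^{\,-j/2} , & \bm\xi_0^{(j)}&=\xi_0^{(j)}\sigma^{j/2-1}\,\ol\sigma^{\,-j/2-1} ,
\end{align}
where the index $\alpha$ takes the single value $1$. One writes $\bm\xi^\alpha_{(j)}$ for the conjugate of $\bm\xi_\alpha^{(-j)}$ with its index raised by the Levi form. As $w$ is real, only the $\bm\xi_0^{(j)}$ with $j\geq0$ are listed. In \cite{TC}, those that depend on the choice of $\theta$ are bracketed together with $\nabla$.

Without periodicity in $\phi$, the form \eqref{eq:metric} is no restriction. This is the classical normal form of \cite{RobinsonTrautman}, see also \cite[Section~1.4]{HLN}.

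\begin{lem}\label{lem:normal}
Let $(\wt{\mc M},\mathbf c)$ carry a twisting non-shearing congruence of null geodesics, and let $(\theta,\mu,\ol\mu)$ be a unitary adapted coframe on its leaf space $\mc M$. After shrinking $\mc M$, a neighbourhood of any given point can be identified with $\mc M\times I$, for an interval $I$ with coordinate $\phi$, so that $\partial_\phi$ generates the congruence and $\mathbf c$ contains a metric \eqref{eq:metric}, with $u$ and $w$ functions on $\mc M\times I$.
\end{lem}

\begin{proof}
By the definition of $(H,J)$, there is a metric $g\in\mathbf c$ that agrees with $2\mu\odot\ol\mu$ on $k^\perp=\ker\theta$. Hence $g-2\mu\odot\ol\mu=4\theta\odot\lambda$ for a real one-form $\lambda$. Since $g$ is non-degenerate, we can rescale $k$ so that $\lambda(k)=1$. Choose $\phi$ with $k=\partial_\phi$. Then $\lambda-\lambda_{\mathrm F}$ is real and annihilates $k$.
\end{proof}

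\section{Algebraically special perturbed Fefferman spaces}\label{sec:algsp}
Let $g$ be a metric \eqref{eq:metric} on $\mc M\times I$, with $u$ and $w$ arbitrary. Put $k=\partial_\phi$, so that $\kappa=2\theta$, and write a dot for $\partial_\phi$. Set
\[
L=(\partial_\phi-2\i)(\partial_\phi-4\i).
\]

\begin{prop}\label{prop:Weyl}
The vector field $k$ is a repeated PND if and only if
\begin{align}\label{eq:u}
u&=\xi_1^{(0)}+\xi_1^{(-2)}\e^{-2\i\phi}
\end{align}
for functions $\xi_1^{(0)}$ and $\xi_1^{(-2)}$ on $\mc M$. In that case $|\Weyl|^2=\frac43\Re\psi_2^2$, where
\begin{align}\label{eq:psi2}
\psi_2&=-\tfrac12L(w-E)+6\i z , & E&:=\i\nabla_1\ol{\xi_1^{(0)}}-\i\nabla_{\bar1}\xi_1^{(0)}+3\big|\xi_1^{(-2)}\big|^2 ,
\end{align}
and $z$ is a function that does not depend on $w$ and satisfies $\dot z=-2\i z$.
\end{prop}

\begin{proof}
For a function $f$, let $\delta f$ be the coefficient of $\ol\mu$ when $\d f-f\Gamma$ is expanded in the coframe $(\theta,\lambda,\mu,\ol\mu)$. Write $\simeq$ for equality of two-forms up to multiples of $\theta\wedge\mu$ and $\theta\wedge\ol\mu$. By \eqref{eq:Webster},
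\begin{equation}\label{eq:rules}
\begin{gathered}
\d(f\theta)\simeq\dot f\,\lambda\wedge\theta+\i f\,\mu\wedge\ol\mu , \qquad
\d(f\mu)\simeq\dot f\,\lambda\wedge\mu-(\delta f)\,\mu\wedge\ol\mu , \\
\d\Gamma\simeq4\Rho\,\mu\wedge\ol\mu .
\end{gathered}
\end{equation}
In particular,
\begin{align}\label{eq:q}
\d\lambda&\simeq\lambda\wedge(\dot u\mu+\dot{\ol u}\,\ol\mu+\dot w\theta)+\i q\,\mu\wedge\ol\mu , & q&:=w+\Rho+\i\,\delta u-\i\,\ol{\delta u} .
\end{align}
Since $\mu\wedge\ol\mu$ is closed, \eqref{eq:Webster} and \eqref{eq:q} give
\begin{align*}
\d Z_0&=-\Gamma\wedge Z_0 ,\\
\d Z_1&=2\i\,\lambda\wedge\mu\wedge\ol\mu-\kappa\wedge\d\lambda=(2\i\lambda-\dot u\mu-\dot{\ol u}\,\ol\mu-2\i q\theta)\wedge Z_1 ,\\
\d Z_2&\equiv(\Gamma-\dot u\mu-\dot w\theta)\wedge Z_2 \pmod{Z_0} .
\end{align*}
So Lemma \ref{lem:Weyl} applies with
\begin{align*}
\omega&=2\i\lambda-\dot u\mu-\dot{\ol u}\,\ol\mu-2\i q\theta , & \eta&=-\Gamma-\dot u\mu+(\dot w-4\i q)\theta .
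\end{align*}
Now $\psi_1$ is minus the coefficient of $\lambda\wedge\ol\mu$ in $\d\omega$, and $\psi_2$ is the coefficient of $\mu\wedge\ol\mu$ in $\d\eta$ minus half that of $\lambda\wedge\theta$. From \eqref{eq:rules} and \eqref{eq:q} we read off
\begin{align}\label{eq:psi12}
\psi_1&=\ddot{\ol u}-2\i\dot{\ol u} , & \psi_2&=-4\Rho+\delta(\dot u)-\tfrac12(\partial_\phi-2\i)(\dot w-4\i q) .
\end{align}
The solutions of $\psi_1=0$ are the functions \eqref{eq:u}.

Assume \eqref{eq:u}, and write its two terms as $u=x+y$. Then $\delta x=\nabla_{\bar1}x$. The coefficient of $\ol\mu$ in $\d\phi$ is $-\ol y$ plus a function on $\mc M$ that does not involve $w$. Hence $\delta y=2\i|y|^2+z$, where $z$ is $\e^{-2\i\phi}$ times such a function. It follows that
\begin{align*}
\delta(\dot u)&=4|y|^2-2\i z , & q&=w+\Rho-E-|y|^2+\i z-\i\ol z .
\end{align*}
Substitute these into \eqref{eq:psi12}. The operator $\partial_\phi-2\i$ annihilates $\ol z$, and we obtain
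\[
\psi_2=-4\Rho+4|y|^2-2\i z-\tfrac12Lw+4\left(\Rho-E-|y|^2\right)+8\i z=-\tfrac12Lw-4E+6\i z .
\]
As $LE=-8E$, this is \eqref{eq:psi2}.
\end{proof}

\begin{prop}\label{prop:Bach}
If $k$ is a repeated PND, then, with $c$ as in \eqref{eq:Bach},
\begin{align}\label{eq:Bkk}
c\,\Bach(k,k)&=\tfrac23(\partial_\phi^2+4)(\partial_\phi^2+16)(w-E) .
\end{align}
\end{prop}

\begin{proof}
Let $f$ be a real function of compact support. The metric $g+tf\kappa\odot\kappa$ is \eqref{eq:metric} with $w$ replaced by $w+tf$. By Proposition \ref{prop:Weyl}, it still has $k$ as a repeated PND, and $\psi_2$ is replaced by $\psi_2-\frac t2Lf$. Its volume form is a fixed constant multiple of $\theta\wedge\d\phi\wedge\mu\wedge\ol\mu$, so it is independent of $t$ and invariant under $\partial_\phi$. The formal transpose of $L$ is therefore $\ol L=(\partial_\phi+2\i)(\partial_\phi+4\i)$, and \eqref{eq:Bach} gives
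\[
c\int f\,\Bach(k,k)\,\vol_g=-\tfrac43\Re\int\psi_2\,(Lf)\,\vol_g=-\tfrac43\int f\,\Re(\ol L\psi_2)\,\vol_g .
\]
Since $\ol Lz=0$, we have $\ol L\psi_2=-\frac12\ol LL(w-E)$, which is real. As $f$ is arbitrary, \eqref{eq:Bkk} follows.
\end{proof}

We can now prove \cite[Theorem~5.6]{TC}. The converse, which is contained in \cite[Sections~5 and~7]{TC}, comes with it.

\begin{thm}\label{thm:main}
Let $(\wt{\mc M},\mathbf c)$ be an oriented and time-oriented Lorentzian conformal four-manifold, and let $k$ generate a twisting non-shearing congruence of null geodesics with local leaf space $(\mc M,H,J)$. The following are equivalent:
\begin{enumerate}
\item $\Weyl(k,v,k,\cdot)=0$ for all $v\in k^\perp$, and $\Bach(k,k)=0$.
\item Locally, there is a conformal isometry, taking the congruence to the fibres, from $(\wt{\mc M},\mathbf c)$ to a perturbed Fefferman space over $(\mc M,H,J)$ with CR data
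\[
\left(\bm\xi_\alpha^{(0)},\ \bm\xi_\alpha^{(-2)},\ [\nabla,\bm\xi_0^{(0)},\bm\xi_0^{(2)}],\ \bm\xi_0^{(4)}\right),
\]
where
\begin{align}\label{eq:xi00}
\bm\xi_0^{(0)}&=\i\nabla_\alpha\bm\xi^\alpha_{(0)}-\i\nabla^\alpha\bm\xi_\alpha^{(0)}+3\,\bm\xi^\alpha_{(2)}\bm\xi_\alpha^{(-2)} .
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
Condition (1) does not depend on the scale of $k$ or on the choice of metric in $\mathbf c$, so we may work with the normal form of Lemma \ref{lem:normal}. By Propositions \ref{prop:Weyl} and \ref{prop:Bach}, it holds if and only if $u$ is given by \eqref{eq:u} and
\begin{align}\label{eq:w}
w&=E+2\Re\left(\xi_0^{(2)}\e^{2\i\phi}+\xi_0^{(4)}\e^{4\i\phi}\right)
\end{align}
for complex functions $\xi_0^{(2)}$ and $\xi_0^{(4)}$ on $\mc M$. All the coefficients are smooth, being constant linear combinations of the $\phi$-derivatives of $u$ and of $w-E$ at a fixed value of $\phi$.

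The right-hand sides of \eqref{eq:u} and \eqref{eq:w} are $2\pi$-periodic. They thus define a perturbation one-form on the whole Fefferman bundle $\mc M\times\R/2\pi\Z$, and reducing $\phi$ modulo $2\pi$ is a local isometry from $g$ to the perturbed Fefferman metric. Its CR data are those listed, and $\xi_0^{(0)}=E$ is \eqref{eq:xi00} in the trivialisation \eqref{eq:data}. Conversely, a perturbed Fefferman metric with such data is of the form \eqref{eq:metric} with \eqref{eq:u} and \eqref{eq:w}, and so satisfies (1).
\end{proof}

\begin{rem}
Expanded, the operator in \eqref{eq:Bkk} is $\partial_\phi^4+20\,\partial_\phi^2+64$, the one found in \cite{TC}. The proof above accounts for its factorisation. It also shows why the function $z$ need not be computed: it lies in the kernel of the transpose of $L$.
\end{rem}

\end{document}
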